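\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Sp}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\vM}{\overline M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fB}{\mathfrak B}
\newcommand{\ch}{\operatorname{ch}}
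\title[Two-weight Fefferman--Stein inequalities]{Two-weight Fefferman--Stein inequalities and the sharp weak-type bound at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize by scalar testing conditions the pairs of measures for which the $\ell^q$-valued maximal operator of Fefferman and Stein is of strong or weak type $(p,p)$, for all $1<p,q<\infty$. For $q<p$, the weak type is equivalent to a dual testing condition with exponent $(p/q)'$, and the strong type to this condition together with Sawyer's. For $p=q$, the weak type is equivalent to testing on a subset of half the measure of each cube. This condition lies strictly between those of Muckenhoupt and Sawyer. The characterizations include fractional maximal operators and larger target exponents. We also settle the case $p=q$ excluded from the weak-type bounds of Cejas, Li, P\'erez and Rivera-R\'ios: among weights with $[w]_{A_q}\le K$, the largest norm from $L^q(w;\ell^q)$ to $L^{q,\infty}(w)$ is comparable to $(K\log(e+K))^{1/q}$. The testing theorems rest on one stopping family for the whole sequence.
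\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and motivations}
Let $\sigma,\omega$ be locally finite Borel measures on $\R^n$, and let $0\le\alpha<n$ and $1<q<\infty$. Cubes are half-open, with sides parallel to the axes. For a function $f$ and a sequence $\mathbf f=(f_j)_j$ put
\[
 M_\alpha(f\sigma)(x)=\sup_{Q\ni x}|Q|^{\alpha/n-1}\int_Q|f|\,d\sigma,\qquad
 \vM_{\alpha,q}(\mathbf f\sigma)=\Big(\sum_jM_\alpha(f_j\sigma)^q\Big)^{1/q}.
\]
We drop $\alpha$ when it is zero and $\sigma$ when it is Lebesgue measure. For $1<p\le s<\infty$, let $\fN$ and $\fW$ be the least constants in
\begin{align}
 \|\vM_{\alpha,q}(\mathbf f\sigma)\|_{L^s(\omega)}&\le\fN\,\|\mathbf f\|_{L^p(\sigma;\ell^q)},\label{eq:strong}\\
 \|\vM_{\alpha,q}(\mathbf f\sigma)\|_{L^{s,\infty}(\omega)}&\le\fW\,\|\mathbf f\|_{L^p(\sigma;\ell^q)}.\label{eq:weak}
\end{align}
The main case is $\alpha=0$, $s=p$. The choice $d\omega=u\,dx$, $d\sigma=v^{1-p'}dx$ gives the usual inequalities from $L^p(v;\ell^q)$ to $L^s(u)$ and $L^{s,\infty}(u)$.

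For one function the theory is classical. Write
\[
 a_Q=|Q|^{\alpha/n-1}\sigma(Q),\qquad \phi_Q=\one_QM_\alpha(\one_Q\sigma).
\]
By the theorems of Muckenhoupt~\cite{Mu} and Sawyer~\cite{S82}, the weak and the strong type are governed, respectively, by
\[
 \fA=\sup_Q\frac{a_Q\,\omega(Q)^{1/s}}{\sigma(Q)^{1/p}},\qquad
 \fS=\sup_Q\frac{\|\phi_Q\|_{L^s(\omega)}}{\sigma(Q)^{1/p}}.
\]

Fefferman and Stein~\cite{FS} proved \eqref{eq:strong} for Lebesgue measure, and Andersen and John~\cite{AJ} for a single $A_p$ weight. With two weights, the order of $p$ and $q$ matters. For $p\le q$, the strong inequality for sequences follows from the scalar one by interpolation between $\ell^p$ and $\ell^\infty$. For $q<p$, P\'erez~\cite{Pe} proved it for $(u,v)=(w,M^{\lfloor p/q\rfloor+1}w)$ and showed that one iteration of $M$ fewer is not enough. In particular, Sawyer's condition is not sufficient. Cruz-Uribe, Martell and P\'erez~\cite[Theorem~1.13]{CMP} found sufficient Orlicz bump conditions in this range. Rakotondratsimba~\cite{Ra} gave a characterization of \eqref{eq:strong} for $1<p,q<\infty$ and $1\le s<\infty$. To our knowledge, that criterion tests \eqref{eq:strong} on weighted sequences of indicators of cubes, so it is again a vector-valued inequality. We claim no novelty for the reduction to such sequences.

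Related results concern vector-valued positive dyadic operators with fixed coefficients. The criteria of Scurry~\cite{Sc} and H\"anninen~\cite{Ha} use infinitely many vector-valued test functions on each cube. Lai and Treil~\cite{LT} obtained scalar criteria for paraproducts and their $\ell^q$ models. For $q<p$ they need a second condition, with exponent $(p/q)'$, for an auxiliary operator. The operator $\vM_{\alpha,q}$ has no fixed coefficients, since each coordinate selects its own cube at each point.

The case $p=q$ is delicate even for one weight. Recall that
\[
 [w]_{A_p}=\sup_Q\av w_Q\av{w^{1-p'}}_Q^{p-1},\qquad
 [w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w\one_Q)\,dx,
\]
and that $[w]_{A_\infty}\lesssim_n[w]_{A_p}$; see \cite{HP}. Cejas, Li, P\'erez and Rivera-R\'ios~\cite[Theorem~2]{CLPR} proved
\begin{equation}\label{eq:CLPR}
 \|\vM_q\|_{L^p(w;\ell^q)\to L^{p,\infty}(w)}\lesssim[w]_{A_p}^{1/p}[w]_{A_\infty}^{(1/q-1/p)_+},\qquad p\ne q.
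\end{equation}
For square functions the corresponding exponent is $p=2$. There Domingo-Salazar, Lacey and Rey~\cite{DLR}, improving on Lacey and Scurry~\cite{LS}, obtained a bound with a logarithmic factor. Os\k{e}kowski~\cite{Os} recently showed that this factor is necessary for the dyadic square function and dyadic weights. The square function and $\vM_2$ have the same sparse majorant, but a lower bound for one does not give a lower bound for the other.

\subsection{The problems and the main results}
These results leave two questions.

\begin{problem}\label{prob:test}
Characterize \eqref{eq:strong} for $q<p$, and \eqref{eq:weak} for all $q$, by conditions which, like Sawyer's, are checked one cube at a time and involve no auxiliary sequence.
\end{problem}

\begin{problem}[The case excluded in \eqref{eq:CLPR}]\label{prob:crit}
Determine the optimal growth of $\|\vM_q\|_{L^q(w;\ell^q)\to L^{q,\infty}(w)}$ in $[w]_{A_q}$. Does the two-weight condition $\fA<\infty$ imply the weak type $(q,q)$?
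\end{problem}

We answer Problem~\ref{prob:test} for all $p\le s$; the range $s<p$ is not treated. Throughout,
\[
 r=p/q,\qquad t=s/q,
\]
so that $r\le t$. Let $\D(Q)$ be the family of dyadic subcubes of a cube $Q$, including $Q$. For $q<p$ define
\begin{equation}\label{eq:dual}
 H_Q(x)=\sup_{R\in\D(Q)}\frac{\one_R(x)}{\sigma(R)}\int\phi_R^q\,d\omega,\qquad
 \fS_*^q=\sup_Q\frac{\|H_Q\|_{L^{r'}(\sigma)}}{\omega(Q)^{1/t'}}.
\end{equation}
In the main case, $\fS_*<\infty$ says that for every cube $Q$
\[
 \int_Q\bigg(\sup_{R\in\D(Q),\,R\ni x}\frac1{\sigma(R)}\int_RM(\one_R\sigma)^q\,d\omega\bigg)^{p/(p-q)}d\sigma(x)\le C\omega(Q).
\]

\begin{theorem}[Strong type]\label{th:strong}
Let $1<p\le s<\infty$, $1<q<\infty$ and $0\le\alpha<n$. For all locally finite Borel measures $\sigma,\omega$,
\[
 \fN\eqsim_{n,p,q,s}\begin{cases}\fS,&p\le q,\\ \fS+\fS_*,&q<p.\end{cases}
\]
\end{theorem}

The first line is known and is included for completeness. The weak type needs a third condition. For $p=q=s$ define
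\begin{equation}\label{eq:crit}
 \fC^q=\sup_Q\ \inf_{\substack{E\subseteq Q\\ \omega(E)\ge\omega(Q)/2}}\ \sup_{R\in\D(Q)}\frac1{\sigma(R)}\int_E\phi_R^q\,d\omega,
\end{equation}
where $E$ runs over Borel sets. Thus Sawyer's condition is required inside each cube only after half of its $\omega$-measure has been discarded.

\begin{theorem}[Weak type]\label{th:weak}
Under the hypotheses of Theorem~\ref{th:strong},
\[
 \fW\eqsim_{n,p,q,s}\begin{cases}\fS_*,&q<p,\\ \fC,&p=q=s,\\ \fA,&\text{otherwise}.\end{cases}
\]
\end{theorem}

Since $\fW\le\fN$, and the scalar norm lies between $\fS$ and $\fN$, the two theorems give the following.

\begin{corollary}[Weak type and the scalar inequality]
Under the same hypotheses,
\[
 \fN\eqsim_{n,p,q,s}\fW+\|M_\alpha(\cdot\,\sigma)\|_{L^p(\sigma)\to L^s(\omega)}.
\]
\end{corollary}

The next two results answer Problem~\ref{prob:crit} and show that none of the conditions is redundant.

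\begin{theorem}[Optimal bound at the critical exponent]\label{th:log}
Let $1<q<\infty$ and $w\in A_q(\R^n)$. Then
\begin{equation}\label{eq:logupper}
 \|\vM_q\|_{L^q(w;\ell^q)\to L^{q,\infty}(w)}\lesssim_{n,q}\big([w]_{A_q}\log(e+[w]_{A_\infty})\big)^{1/q}.
\end{equation}
Moreover, for every $K\ge1$,
\begin{equation}\label{eq:loglaw}
 \sup_{[w]_{A_q}\le K}\|\vM_q\|_{L^q(w;\ell^q)\to L^{q,\infty}(w)}\eqsim_{n,q}\big(K\log(e+K)\big)^{1/q}.
\end{equation}
\end{theorem}

The upper bound follows by the argument of \cite{DLR}. The new part is the lower bound. It holds for the characteristic over all cubes, and it is attained by indicators of disjoint sets.

\begin{theorem}[Independence of the conditions]\label{th:indep}
Let $\alpha=0$ and $1<p=s<\infty$. Each of the following occurs for some pair of absolutely continuous measures on $\R^n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Given $1<q_0<p$, we have $\fS<\infty$, while \eqref{eq:strong} and \eqref{eq:weak} hold exactly for $q>q_0$.
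\item $\fS=\infty$, while \eqref{eq:weak} holds for every $q$. Thus $\fS_*<\infty$ for $q<p$, and $\fC<\infty$ for $q=p$.
\item For $q=p$ we have $\fA<\infty$, while $\fC=\fW=\infty$.
\end{enumerate}
\end{theorem}

We stop the whole sequence at once, on the $\ell^q$ norm of its running maxima, while each coordinate keeps its own supremum between stopping cubes. This device appears in H\"anninen and Lorist~\cite{HL} and in Cen and Lu~\cite[Proposition~2.6]{CL}. Here it is applied to $\sigma$-averages, and the maximal function of $\sigma$ on each group of cubes is retained. We combine it with parallel stopping cubes \cite{LSSU,Hy} and with a level-set argument of Sawyer~\cite{S84}. The exponent $(p/q)'$ plays the same role as in \cite{LT}. The necessity of \eqref{eq:crit} is a minimax argument of Nikishin type; compare \cite{Pi}. The weight in Theorem~\ref{th:log} concentrates its mass on nested intervals, as in Reguera and Thiele~\cite{RT}. We place these intervals so that $(\vM_q\mathbf f)^q$ dominates a St.~Petersburg sum.

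\subsection{Organization}
Section~\ref{sec:main} lists the auxiliary results and deduces the four theorems from them. Section~\ref{sec:aux} contains the proofs of the auxiliary results, including the construction of the weight.

\subsection{Notation}
\begin{itemize}[leftmargin=*,itemsep=3pt]
\item \textbf{Averages and norms.} We write $\av f^\mu_Q=\mu(Q)^{-1}\int_Qf\,d\mu$, omitting $\mu$ for Lebesgue measure, and we set $0/0=0$. Also $\|f\|_{L^{u,\infty}(\mu)}=\sup_{\lambda>0}\lambda\,\mu(\{|f|>\lambda\})^{1/u}$. Implicit constants depend only on $n,p,q,s$.
\item \textbf{Trees.} A tree $\T$ with root $Q_0$ consists of the cubes of $\D(Q_0)$ down to a fixed generation. Put
\[
 M^\T f=\max_{R\in\T}a_R\av{|f|}^\sigma_R\one_R,\qquad M^\mu f=\max_{R\in\T}\av{|f|}_R^\mu\one_R.
\]
Note that $a_R\one_R\le\phi_P$ whenever $R\subseteq P$.
\item \textbf{Martingale inequalities.} For every locally finite $\mu$ and $1<u,p,q<\infty$,
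\begin{equation}\label{eq:Doob}
 \|M^\mu f\|_{L^u(\mu)}\le u'\|f\|_{L^u(\mu)},\qquad
 \|(M^\mu f_j)_j\|_{L^p(\mu;\ell^q)}\lesssim_{p,q}\|\mathbf f\|_{L^p(\mu;\ell^q)}.
\end{equation}
These are Doob's inequality and its $\ell^q$-valued form \cite[Section~3.2]{HNVW}.
\item \textbf{Lacunary families.} A finite family $\F\subset\D(Q)$ with coefficients $v_F\ge0$ is lacunary if $v_{F'}\ge2v_F$ whenever $F'\subsetneq F$. We set $\Lambda(\F)=\sum_{F\in\F}v_F^r\sigma(F)$.
\item \textbf{Groups of cubes.} If $Q_0\in\F\subseteq\T$, then $\pi(R)$ is the smallest member of $\F$ containing $R\in\T$. For $F\in\F$, let $\ch(F)$ be the set of maximal members of $\F$ strictly inside $F$, and let
\[
 \psi_F=\max_{\pi(R)=F}a_R^q\one_R.
\]
Then $\psi_F\le\phi_F^q$, and $\psi_F$ is constant on each cube of $\ch(F)$. Empty maxima are zero.
\item \textbf{Sparse families.} A family $\Sp$ of cubes from one dyadic grid is $1/6$-sparse if its members $Q$ contain pairwise disjoint sets of measure at least $|Q|/6$.
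\end{itemize}

\section{Proofs of the main results}\label{sec:main}
\subsection{The auxiliary lemmas}

\begin{lemma}[Reduction to trees]\label{lem:tree}
Let $Y$ be $L^s(\omega)$ or $L^{s,\infty}(\omega)$. Suppose that
\[
 \Big\|\Big(\sum_j(M^\T f_j)^q\Big)^{1/q}\Big\|_Y\le B\|\mathbf f\|_{L^p(\sigma;\ell^q)}
\]
for all trees and all finite nonnegative sequences. Then $\fN\lesssim B$ or $\fW\lesssim B$, respectively.
\end{lemma}

\begin{proposition}[A common stopping family]\label{prop:stop}
Let $\T$ be a tree and $\mathbf f\in L^p(\sigma;\ell^q)$ a finite nonnegative sequence. There is a lacunary family $\F\subseteq\T$ containing the root such that
\begin{equation}\label{eq:stop}
 \sum_j(M^\T f_j)^q\le2\sum_{F\in\F}v_F\psi_F,\qquad \Lambda(\F)\lesssim\|\mathbf f\|^p_{L^p(\sigma;\ell^q)}.
\end{equation}
\end{proposition}

\begin{lemma}[The local estimate]\label{lem:local}
Let $q<p$ and let $\F\subset\D(Q)$ be lacunary. Then
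\[
 \sum_{F\in\F}v_F\int\phi_F^q\,d\omega\le2\fS_*^q\,\omega(Q)^{1/t'}\Lambda(\F)^{1/r}.
\]
\end{lemma}

\begin{lemma}[Sums in weak $L^t$]\label{lem:sum}
Let $0<r\le\min\{1,t\}$ and $(r,t)\ne(1,1)$. For nonnegative functions $h_i$,
\[
 \Big\|\sum_ih_i\Big\|^r_{L^{t,\infty}(\omega)}\lesssim_{r,t}\sum_i\|h_i\|^r_{L^{t,\infty}(\omega)}.
\]
\end{lemma}

\begin{lemma}[A sparse estimate]\label{lem:sparse}
Let $\Sp$ be $1/6$-sparse, $w\in A_q$ and $h\ge0$. Then
\[
 w\Big(\Big\{\sum_{Q\in\Sp}\av h_Q^q\one_Q>2\Big\}\Big)\lesssim_q[w]_{A_q}\log(e+[w]_{A_\infty})\int h^qw.
\]
\end{lemma}

\begin{proposition}[The extremal weight]\label{prop:weight}
Let $L\ge8$ be an integer and $N=\lceil2^{qL}\rceil$. There are a weight $w$ on $\R$ and finitely many disjoint intervals $Z_i\subset[-1,1)$ such that the functions $f_i=2^L\one_{Z_i}$ satisfy
\[
 [w]_{A_q}\le C_qN,\qquad \sum_i\int f_i^qw=1,\qquad
 w\Big(\Big\{\sum_i(M'f_i)^q\ge\frac{NL}{2\cdot3^q}\Big\}\Big)\ge1.
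\]
Here $M'$ is the maximal operator over subintervals of $[-1,1)$.
\end{proposition}

\subsection{The upper estimates}
Fix a tree with root $Q_0$ and the family $\F$ of Proposition~\ref{prop:stop}. Write
\[
 X=\sum_{F\in\F}v_F\psi_F,\qquad \Lambda=\Lambda(\F).
\]
Let $\fB$ be the right side in Theorem~\ref{th:strong} or Theorem~\ref{th:weak}; we may assume it is finite. By Lemma~\ref{lem:tree} and \eqref{eq:stop}, it suffices to bound the norm of $X$ in $L^t(\omega)$, respectively $L^{t,\infty}(\omega)$, by $C\fB^q\Lambda^{1/r}$.

\begin{proof}[Proof of the upper estimate in Theorem~\ref{th:strong}]
Sawyer's condition gives
\begin{equation}\label{eq:direct}
 \|\psi_F\|_{L^t(\omega)}\le\fS^q\sigma(F)^{1/r}.
\end{equation}
If $r\le1$, then $X^r\le\sum_Fv_F^r\psi_F^r$. The triangle inequality in $L^{t/r}(\omega)$ yields $\|X\|_{L^t(\omega)}^r\le\fS^{qr}\Lambda$.

Now let $r>1$, and take $g\ge0$ with $\|g\|_{L^{t'}(\omega)}=1$. We select a subfamily $\G\subseteq\F$. Start with $Q_0$. For each $G$ already selected, add the maximal $F\in\F$ with $F\subseteq G$ and $\av g^\omega_F>2\av g^\omega_G$. The selected averages grow geometrically along each chain, so \eqref{eq:Doob} gives
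\begin{equation}\label{eq:G}
 \sum_{G\in\G}(\av g^\omega_G)^{t'}\omega(G)\lesssim\int(M^\omega g)^{t'}d\omega\lesssim1.
\end{equation}
Let $G(F)$ be the smallest member of $\G$ containing $F$. Set
\[
 E_F=F\setminus\bigcup_{F'\in\ch(F)}F',\qquad
 g_F=g\one_{E_F}+\sum_{F'\in\ch(F)\cap\G}\av g^\omega_{F'}\one_{F'}.
\]
The sets $E_F$ are disjoint, and each $G\in\G$ belongs to at most one set $\ch(F)$. By \eqref{eq:G},
\begin{equation}\label{eq:gF}
 \sum_F\|g_F\|_{L^{t'}(\omega)}^{t'}\lesssim1.
\end{equation}

Since $\psi_F$ is constant on each $F'\in\ch(F)$, we may replace $g$ by its average on $F'$ in $\int\psi_Fg\,d\omega$. If $F'\notin\G$, then $G(F')=G(F)$, and this average is at most $2\av g^\omega_{G(F)}$. Hence
\[
 \int Xg\,d\omega\le\sum_Fv_F\int\psi_Fg_F\,d\omega+2\sum_{G\in\G}\av g^\omega_G\sum_{F:\,G(F)=G}v_F\int\phi_F^q\,d\omega=:\mathrm I+\mathrm{II}.
\]
Recall that $r'\ge t'$. By \eqref{eq:direct}, H\"older's inequality and \eqref{eq:gF},
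\[
 \mathrm I\le\fS^q\Lambda^{1/r}\Big(\sum_F\|g_F\|^{r'}_{L^{t'}(\omega)}\Big)^{1/r'}\lesssim\fS^q\Lambda^{1/r}.
\]
The families $\F_G=\{F\in\F:G(F)=G\}$ are lacunary and partition $\F$. By Lemma~\ref{lem:local}, H\"older's inequality and \eqref{eq:G},
\[
 \mathrm{II}\le4\fS_*^q\sum_{G\in\G}\av g^\omega_G\,\omega(G)^{1/t'}\Lambda(\F_G)^{1/r}\lesssim\fS_*^q\Lambda^{1/r}.
\]
Taking the supremum over $g$ completes the proof.
\end{proof}

\begin{proof}[Proof of the upper estimate in Theorem~\ref{th:weak}]
\emph{The case $r\le1$, $(r,t)\ne(1,1)$.} The set $\{\psi_F>\lambda\}$ is a disjoint union of cubes $R\subseteq F$ with $a_R^q>\lambda$. Therefore
\[
 \lambda^t\omega(\{\psi_F>\lambda\})\le\sum_Ra_R^s\omega(R)\le\fA^s\sum_R\sigma(R)^{s/p}\le\fA^s\sigma(F)^{s/p}.
\]
This says that $\|\psi_F\|_{L^{t,\infty}(\omega)}\le\fA^q\sigma(F)^{1/r}$, and Lemma~\ref{lem:sum} gives the required bound.

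\smallskip
\noindent\emph{The cases $r>1$ and $r=t=1$.} For $P\in\T$ put
\[
 X_P=\sum_{F\in\F}v_F\max\{a_R^q:R\supseteq P,\ \pi(R)=F\}.
\]
These numbers increase as $P$ shrinks, and $X=X_P$ on each cube $P$ of the last generation. Fix $\lambda>0$. The maximal cubes $P$ with $X_P>\lambda$ form a partition $\mathcal P$ of $\{X>\lambda\}$.

For $P\in\mathcal P$, let $\F^P$ consist of the cubes $F\in\F$ with $F\subsetneq P$, together with $P$ itself, which receives the coefficient $v_{\pi(P)}$. This family is lacunary. As the cubes of $\mathcal P$ are disjoint,
\begin{equation}\label{eq:sumP}
 \sum_{P\in\mathcal P}\Lambda(\F^P)\le2\Lambda.
\end{equation}
At $x\in P$, split the maximum defining each $\psi_F(x)$ according to whether $R\supsetneq P$ or $R\subseteq P$. By maximality of $P$, the first kind contributes at most $\lambda$ to $X(x)$. For the second kind, $\pi(R)$ equals $\pi(P)$ or lies strictly inside $P$. Thus
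\begin{equation}\label{eq:maxprinciple}
 X\le\lambda+Y_P\quad\text{on }P,\qquad Y_P=\sum_{F\in\F^P}v_F\phi_F^q.
\end{equation}

Define $\delta>0$ by $(1+\delta)^t=3/2$. We claim that
\begin{equation}\label{eq:goodlocal}
 \omega(\{Y_P>\delta\lambda\})\le\tfrac12\omega(P)+C\fB^s\lambda^{-t}\Lambda(\F^P)^{t/r}.
\end{equation}
If $r>1$, Lemma~\ref{lem:local} bounds the left side by $2(\delta\lambda)^{-1}\fS_*^q\omega(P)^{1/t'}\Lambda(\F^P)^{1/r}$, and Young's inequality gives \eqref{eq:goodlocal}. If $r=t=1$, take $c>\fC$. By \eqref{eq:crit} there is $E\subseteq P$ with $\omega(P\setminus E)\le\omega(P)/2$ and
\[
 \int_EY_P\,d\omega\le c^q\Lambda(\F^P).
\]
Apply Chebyshev's inequality on $E$ and let $c\downarrow\fC$. This proves the claim.

Since $t/r\ge1$, formulas \eqref{eq:sumP}--\eqref{eq:goodlocal} give
\[
 \omega(\{X>(1+\delta)\lambda\})\le\tfrac12\omega(\{X>\lambda\})+C\fB^s\lambda^{-t}\Lambda^{t/r}.
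\]
Multiply by $(1+\delta)^t\lambda^t$ and take the supremum over $\lambda$:
\[
 \|X\|^t_{L^{t,\infty}(\omega)}\le\tfrac34\|X\|^t_{L^{t,\infty}(\omega)}+C\fB^s\Lambda^{t/r}.
\]
The left side is finite, because $X$ is bounded and vanishes off $Q_0$. Absorbing the first term on the right finishes the proof.
\end{proof}

\subsection{Necessity of the testing conditions}
\begin{proof}[Proof of the lower estimates in Theorems~\ref{th:strong} and~\ref{th:weak}]
The single function $\one_Q$ shows that $\fS\le\fN$ and $\fA\le\fW$. Since $\fW\le\fN$, it remains to bound $\fS_*$ and $\fC$ by $\fW$, which we assume finite. Fix a cube $Q$. For finitely many $R\in\D(Q)$ and numbers $b_R\ge0$, apply \eqref{eq:weak} to $f_R=b_R^{1/q}\one_R$. This gives
\begin{equation}\label{eq:seqtest}
 \Big\|\sum_Rb_R\phi_R^q\Big\|_{L^{t,\infty}(\omega)}\le\fW^q\Big\|\sum_Rb_R\one_R\Big\|_{L^r(\sigma)}.
\end{equation}

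\smallskip
\noindent\emph{The case $q<p$.} Put $\tau_R=\int\phi_R^q\,d\omega$. By \eqref{eq:seqtest} and Kolmogorov's inequality on $Q$,
\begin{equation}\label{eq:Kolm}
 \sum_Rb_R\tau_R\le t'\fW^q\omega(Q)^{1/t'}\Big\|\sum_Rb_R\one_R\Big\|_{L^r(\sigma)}.
\end{equation}
In particular every $\tau_R$ is finite. Restrict the supremum in \eqref{eq:dual} to a tree with root $Q$. The resulting function can be written as $H=\sum_R\tau_R\sigma(R)^{-1}\one_{E_R}$ with disjoint Borel sets $E_R\subseteq R$.

Given $u\ge0$ in $L^r(\sigma)$, take $b_R=\sigma(R)^{-1}\int_{E_R}u\,d\sigma$. Then $\int Hu\,d\sigma=\sum_Rb_R\tau_R$. For $h\ge0$, \eqref{eq:Doob} gives
\[
 \int\Big(\sum_Rb_R\one_R\Big)h\,d\sigma=\sum_R\av h_R^\sigma\int_{E_R}u\,d\sigma
 \le\int uM^\sigma h\,d\sigma\le r\|u\|_{L^r(\sigma)}\|h\|_{L^{r'}(\sigma)}.
\]
So $\|\sum_Rb_R\one_R\|_{L^r(\sigma)}\le r\|u\|_{L^r(\sigma)}$. By \eqref{eq:Kolm} and duality,
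\[
 \|H\|_{L^{r'}(\sigma)}\le rt'\fW^q\omega(Q)^{1/t'}.
\]
Letting the depth of the tree tend to infinity, we obtain $\fS_*^q\le rt'\fW^q$.

\smallskip
\noindent\emph{The case $p=q=s$.} We may assume $\omega(Q)>0$. The set
\[
 \mathcal K=\Big\{g\in L^\infty(Q,\omega):0\le g\le1,\ \int_Qg\,d\omega\ge\tfrac34\omega(Q)\Big\}
\]
is convex and weak$^*$ compact. Let $\mathcal H$ be the family of bounded functions $\sigma(R)^{-1}\min\{\phi_R^q,k\}$, where $k\in\mathbb N$, $R\in\D(Q)$ and $\sigma(R)>0$. By \eqref{eq:seqtest}, each convex combination $h$ of members of $\mathcal H$ satisfies $\|h\|_{L^{1,\infty}(\omega)}\le\fW^q$. Hence the indicator $g$ of $\{x\in Q:h(x)\le4\fW^q/\omega(Q)\}$ belongs to $\mathcal K$, and
\begin{equation}\label{eq:minimax}
 \int hg\,d\omega\le4\fW^q.
\end{equation}

Apply the minimax theorem to this bilinear form, on $\mathcal K$ and the convex hull of a finite subset of $\mathcal H$. It gives one $g\in\mathcal K$ for which \eqref{eq:minimax} holds for every $h$ in that subset. Each condition \eqref{eq:minimax} is weak$^*$ closed in $g$. By compactness, some $g\in\mathcal K$ satisfies it for all $h\in\mathcal H$.

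Let $E=\{x\in Q:g(x)\ge1/2\}$. Then $\frac34\omega(Q)\le\omega(E)+\frac12\omega(Q\setminus E)$, so $\omega(E)\ge\omega(Q)/2$. Letting $k\to\infty$ in \eqref{eq:minimax} gives $\int_E\phi_R^q\,d\omega\le8\fW^q\sigma(R)$. This is trivial if $\sigma(R)=0$. Thus $\fC^q\le8\fW^q$.
\end{proof}

\subsection{Sharpness at the critical exponent}\label{sub:sharp}
\begin{proof}[Proof of Theorem~\ref{th:log}]
By monotone convergence we may assume that $\mathbf f$ consists of finitely many bounded functions with compact support. Put $h=\|\mathbf f\|_{\ell^q}$. By \cite[Theorem~1]{CLPR}, there are $1/6$-sparse families $\Sp_1,\dots,\Sp_{3^n}$ such that, almost everywhere,
\[
 \vM_q\mathbf f\lesssim_{n,q}\sum_{k=1}^{3^n}\Big(\sum_{Q\in\Sp_k}\av h_Q^q\one_Q\Big)^{1/q}.
\]
Lemma~\ref{lem:sparse} and homogeneity give \eqref{eq:logupper}. The upper bound in \eqref{eq:loglaw} follows from $[w]_{A_\infty}\lesssim[w]_{A_q}$.

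For the lower bound, take $w$ and $f_i$ from Proposition~\ref{prop:weight}. Extend them to $\R^n$ as $w(x_1)$ and $f_i(x_1)\one_{[-1,1)^n}(x)$. The $A_q$ characteristic is unchanged, and the sequence has norm $2^{(n-1)/q}$ in $L^q(w;\ell^q)$. If $x\in[-1,1)^n$ and $x_1\in I\subseteq[-1,1)$, there is a cube in $[-1,1)^n$ that contains $x$ and has first factor $I$. Therefore
\begin{equation}\label{eq:lower}
 \|\one_{[-1,1)^n}\vM_q\mathbf f\|^q_{L^{q,\infty}(w)}\ge\frac{NL}{2\cdot3^q}\|\mathbf f\|^q_{L^q(w;\ell^q)}.
\end{equation}
If $K\ge C_q\lceil2^{8q}\rceil$, choose the largest $L$ with $C_q\lceil2^{qL}\rceil\le K$. Then $[w]_{A_q}\le K$ and $NL\gtrsim_qK\log(e+K)$. For smaller $K$, the weight $w=1$ gives norm at least one.
\end{proof}

\subsection{Independence of the conditions}
\begin{proof}[Proof of Theorem~\ref{th:indep}]
Write $B_k=[-2^k,2^k)^n$.

(i) Let $d\omega=\one_{B_0}dx$ and $A_k=B_{k+1}\setminus B_k$ for $k\ge1$. Given $c_k>0$, let $\sigma$ vanish on $B_1$ and have constant density on each $A_k$, with $2^{-kn}\sigma(A_k)^{1/p'}=c_k$. A cube meeting both $B_0$ and $A_k$ has side at least $2^{k-1}$. Summing a geometric series, we find that
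\[
 M(f\sigma)(x)\eqsim\sup_{k\ge1}2^{-kn}\int_{A_k}|f|\,d\sigma,\qquad x\in B_0.
\]
In particular $\fS\lesssim\sup_kc_k$. By Minkowski's and H\"older's inequalities,
\[
 \vM_q(\mathbf f\sigma)(x)^q\lesssim\sum_kc_k^q\|\mathbf f\one_{A_k}\|^q_{L^p(\sigma;\ell^q)},\qquad x\in B_0.
\]
The two sides are comparable when each $f_k$ is a multiple of $\one_{A_k}$. Hence $\fN\eqsim\fW\eqsim\|(c_k)\|_{\ell^\kappa}$, where $1/\kappa=(1/q-1/p)_+$. Now take $c_k=k^{1/p-1/q_0}$.

(ii) Let $d\sigma=\one_{B_0}dx$ and $d\omega=|x|^{n(p-1)}\one_{\R^n\setminus B_1}dx$. Outside $B_1$ we have $M(f\sigma)(x)\eqsim|x|^{-n}\int|f|\,d\sigma$. The function $|x|^{-n}$ lies in $L^{p,\infty}(\omega)$ but not in $L^p(\omega)$. Minkowski's inequality gives $\fW<\infty$ for every $q$. The scalar strong inequality fails, so $\fS=\infty$ by Theorem~\ref{th:strong} with $q=p$.

(iii) For $L\ge8$, let $w$ be the weight on $\R^n$ from Subsection~\ref{sub:sharp}, and set
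\[
 d\omega_L=N^{-1}w\one_{B_0}dx,\qquad d\sigma_L=w^{1-q'}\one_{B_0}dx.
\]
This pair has $\fA\lesssim1$. Applying \eqref{eq:lower} with the functions $f_iw^{q'-1}$ in \eqref{eq:weak} shows that it has $\fW^q\gtrsim L$.

Translate these pairs successively, so that the $L$th support is at $\ell^\infty$ distance at least $d_L$ from all earlier ones, where
\[
 d_L^n=L+\sum_{l\le L}(\omega_l+\sigma_l)(\R^n).
\]
Let $\omega$ and $\sigma$ be the sums of the translates. A cube meeting at least two supports satisfies $|Q|\ge\max\{\omega(Q),\sigma(Q)\}$, so it contributes at most one to $\fA$. Thus $\fA<\infty$ and $\fW=\infty$. By Theorem~\ref{th:weak}, $\fC=\infty$.
\end{proof}

\section{Proofs of the auxiliary lemmas}\label{sec:aux}
\subsection{Trees and the common stopping family}
\begin{proof}[Proof of Lemma~\ref{lem:tree}]
By monotone convergence, finite nonnegative sequences suffice. By the one-third trick there are $3^n$ dyadic grids such that every cube lies in a cube of one of them with at most six times its side length. So $M_\alpha$ is at most $6^n$ times the largest of its restrictions to these grids.

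Any finite set of cubes of one grid is contained in finitely many trees with disjoint roots $Q_i$. Apply the hypothesis to $\mathbf f\one_{Q_i}$ on each tree, and add the $s$th powers. The result is bounded by
\[
 B^s\sum_i\|\mathbf f\one_{Q_i}\|^s_{L^p(\sigma;\ell^q)}\le B^s\|\mathbf f\|^s_{L^p(\sigma;\ell^q)},
\]
because $s\ge p$. Finally let the finite sets exhaust the grid.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stop}]
For $R\in\T$ let
\[
 V_R=\sum_j\max_{P\in\T,\,P\supseteq R}(\av{f_j}^\sigma_P)^q.
\]
Put the root in $\F$. For each $F$ already chosen, add the maximal $R\in\T$ with $R\subseteq F$ and $V_R>2V_F$. With $v_F=V_F$, the family is lacunary, and $V_R\le2v_{\pi(R)}$ for all $R\in\T$.

Fix $F\in\F$ and $x\in F$. The cubes $R\ni x$ with $\pi(R)=F$ form a chain. If $R_0$ is its smallest member, then
\[
 \sum_j\max_{\pi(R)=F,\,R\ni x}\big(a_R\av{f_j}^\sigma_R\big)^q\le\psi_F(x)V_{R_0}\le2v_F\psi_F(x).
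\]
Summing over $F$ gives the first estimate in \eqref{eq:stop}.

For $x\in F$ we also have $v_F\le\sum_jM^\sigma f_j(x)^q$. Lacunarity therefore gives
\[
 \sum_Fv_F^r\one_F\le\frac1{1-2^{-r}}\Big(\sum_j(M^\sigma f_j)^q\Big)^{p/q}.
\]
Integrate against $\sigma$ and use \eqref{eq:Doob}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
For $F\in\D(Q)$ we have $\int\phi_F^q\,d\omega\le\int_FH_Q\,d\sigma$. By lacunarity,
\[
 \sum_Fv_F\one_F\le2\max_Fv_F\one_F\le2\Big(\sum_Fv_F^r\one_F\Big)^{1/r}.
\]
H\"older's inequality now bounds the sum in the lemma by $2\Lambda(\F)^{1/r}\|H_Q\|_{L^{r'}(\sigma)}$. It remains to use \eqref{eq:dual}.
\end{proof}

\subsection{Weak-type sums and the sparse estimate}
\begin{proof}[Proof of Lemma~\ref{lem:sum}]
If $r<t$, use $(\sum_ih_i)^r\le\sum_ih_i^r$ and the normability of $L^{t/r,\infty}(\omega)$. If $r=t<1$, this is the lemma of Stein, Taibleson and Weiss~\cite{STW}:
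\begin{align*}
 \omega\Big(\Big\{\sum_ih_i>\lambda\Big\}\Big)
 &\le\sum_i\omega(\{h_i>\lambda\})+\frac1\lambda\sum_i\int_0^\lambda\omega(\{h_i>u\})\,du\\
 &\le\frac{2-t}{1-t}\,\lambda^{-t}\sum_i\|h_i\|^t_{L^{t,\infty}(\omega)}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
We follow \cite{DLR}. We may assume that $\Sp$ is finite. Put $A=[w]_{A_\infty}$ and $D=[w]_{A_q}\int h^qw$. By H\"older's inequality,
\begin{equation}\label{eq:Aq}
 \av{h\one_E}_Q^qw(Q)\le[w]_{A_q}\int_Eh^qw,\qquad E\subseteq Q.
\end{equation}
So the union $\Omega$ of the cubes of $\Sp$ with $\av h_Q>1$ has $w(\Omega)\le D$. For $m\ge0$ let
\[
 \Sp^m=\{Q\in\Sp:2^{-m-1}<\av h_Q\le2^{-m}\},\qquad \nu_m=\sum_{Q\in\Sp^m}\one_Q.
\]
For $Q\in\Sp^m$, let $Q^{(k)}$ be the set of points lying in more than $k$ cubes $R\in\Sp^m$ with $R\subseteq Q$. It is a disjoint union of cubes of $\Sp^m$. Sparseness gives
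\[
 \sum_{R\in\Sp,\,R\subseteq Q}|R|\le6|Q|,\qquad
 \sum_{R\in\Sp,\,R\subseteq Q}w(R)\le6\int_QM(w\one_Q)\le6Aw(Q).
\]
Hence $|Q^{(24)}|\le|Q|/4$, and $w(Q^{(k_0)})\le w(Q)/2$ for $k_0=\lceil12A\rceil$.

The first bound shows that the integral of $h$ over $Q\setminus Q^{(24)}$ is at least $2^{-m-2}|Q|$. For fixed $m$ these sets overlap at most $24$ times, so \eqref{eq:Aq} gives
\begin{equation}\label{eq:num}
 \int\nu_mw\le24\cdot2^{(m+2)q}D.
\end{equation}
Iterating the second bound gives $w(\{\nu_m>ik_0\})\le2^{-i}\int\nu_mw$. With $i_m=\lceil(q+1)m\rceil$, the set $\Omega'=\bigcup_m\{\nu_m>i_mk_0\}$ therefore has $w(\Omega')\lesssim D$.

Choose $m_0\lesssim_q\log(e+A)$ with $\sum_{m>m_0}2^{-mq}i_mk_0\le1$. Outside $\Omega\cup\Omega'$,
\[
 \sum_{Q\in\Sp}\av h_Q^q\one_Q\le1+\sum_{m=0}^{m_0}2^{-mq}\nu_m.
\]
By \eqref{eq:num} and Chebyshev's inequality, the last sum exceeds one on a set of $w$-measure at most $C(m_0+1)D$.
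\end{proof}

\subsection{The extremal weight}
\begin{proof}[Proof of Proposition~\ref{prop:weight}]
\emph{Construction.} In $[-1,1)$ consider the disjoint intervals
\[
 Z=[-2^{-L},0),\qquad C_\ell=[2^{-\ell},\,2^{-\ell}+2^{-q\ell-2}),\quad1\le\ell\le L.
\]
Let $\eta=\frac12\sum_\ell|C_\ell|$ and $\rho=1/\eta$. Then $8<\rho\le2^{q+3}$.

The interval $[-1,1)$ is the block of generation $0$. Let $F$ be a block of generation $k<N$, and map $[-1,1)$ onto $F$ by the increasing affine map. The images of the $C_\ell$ are the children of $F$, and they are blocks of generation $k+1$. The image $Z_F$ of $Z$ is the core of $F$. Define
\[
 w=\begin{cases}
 \rho^k2^{-L(q-1)}/N&\text{on the core of }F,\\
 \rho^k/N&\text{on the rest of $F$ outside its children}.
 \end{cases}
\]
Set $w=\rho^N$ on the blocks of generation $N$, and $w=1/N$ outside $[-1,1)$.

Write $\sigma=w^{1-q'}$ and $S=N^{q'-1}$. On the two parts of $F$ just described, $\sigma$ equals $\rho^{k(1-q')}2^LS$ and $\rho^{k(1-q')}S$, respectively.

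\smallskip
\noindent\emph{Averages over blocks.} For a block $F$ of generation $k$, the numbers
\[
 m_k=\rho^{-k}\av w_F,\qquad s_k=\rho^{k(q'-1)}\av\sigma_F
\]
depend only on $k$. We have $m_N=s_N=1$, and for $k<N$
\[
 m_k\le\frac1N+m_{k+1},\qquad s_k\le S+\frac S2+\eta^{q'}s_{k+1}\le\frac{3S}2+\frac{s_{k+1}}8.
\]
Thus $m_k\le2$ and $s_k\le2S$ for all $k$.

Let $J\subseteq F$ be an interval sharing an endpoint with $F$. If $|J|\le|F|/8$, then $J$ meets no child and no core of $F$, so $w$ is constant on $J$. Otherwise $|F|\le8|J|$. In both cases
\begin{equation}\label{eq:end}
 \av w_J\le16\rho^k,\qquad \av\sigma_J\le16\rho^{k(1-q')}S.
\end{equation}

\smallskip
\noindent\emph{The $A_q$ characteristic.} Let $I$ be an interval. If $I\not\subseteq[-1,1)$, then \eqref{eq:end} with $k=0$ gives $\av w_I\le16$ and $\av\sigma_I\le16S$. Since $S^{q-1}=N$, we get $\av w_I\av\sigma_I^{q-1}\le16^qN$.

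Otherwise let $F$ be the smallest block containing $I$, of generation $k$. If $k=N$, the product equals one. If $k<N$, identify $F$ with $[-1,1)$ and divide $w$ by $\rho^k$; this does not change the product. Each nonempty set $I\cap C_\ell$ shares an endpoint with $C_\ell$. By \eqref{eq:end},
\begin{equation}\label{eq:I}
 w(I)\le\frac{|I|}N+16\rho\sum_\ell|I\cap C_\ell|,\qquad
 \sigma(I)\le16S|I|+2^LS|I\cap Z|.
\end{equation}
If $I\cap Z=\varnothing$, these bounds give $\av w_I\av\sigma_I^{q-1}\lesssim_qN$.

Suppose that $I$ meets $Z$. Then it meets $C_\ell$ only if $2^{-\ell}\le|I|$, and so $\sum_\ell|I\cap C_\ell|\le|I|^q/2$. Since $|I|\le2$, \eqref{eq:I} yields
\[
 \av w_I\le N^{-1}+8\rho|I|^{q-1},\qquad \av\sigma_I\le33S\min\{2^L,|I|^{-1}\}.
\]
Therefore
\[
 \av w_I\av\sigma_I^{q-1}\le33^{q-1}\big(2^{L(q-1)}+8\rho N\big)\lesssim_qN.
\]
This proves $[w]_{A_q}\le C_qN$.

\smallskip
\noindent\emph{The test sequence.} Take $f_F=2^L\one_{Z_F}$, where $F$ runs over the blocks of generations $0,\dots,N-1$. The cores are pairwise disjoint. For $F$ of generation $k$,
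\[
 \int f_F^qw=2^{Lq}\cdot\frac{\rho^k2^{-L(q-1)}}N\cdot\frac{2^{-L}|F|}2=\frac{\rho^k|F|}{2N}.
\]
The blocks of generation $k$ have total length $2\eta^k$. Each generation thus contributes $1/N$, and $\sum_F\int f_F^qw=1$.

\smallskip
\noindent\emph{The level set.} The interval $[-2^{-L},2^{1-\ell})$ contains $Z$ and $C_\ell$ and has length at most $3\cdot2^{-\ell}$. Hence $M'f_F\ge2^\ell/3$ on the $\ell$th child of $F$.

A block of generation $N$ is determined by the indices $(\ell_1,\dots,\ell_N)$ of the successive children that lead to it. On this block,
\begin{equation}\label{eq:sumY}
 \sum_F(M'f_F)^q\ge3^{-q}\sum_{k=1}^NY_k,\qquad Y_k=2^{q\ell_k}.
\end{equation}
Its $w$-measure is $2\prod_{k=1}^N\theta_{\ell_k}$, where $\theta_\ell=\rho2^{-q\ell}/8$ and $\sum_\ell\theta_\ell=1$. So $\frac12w\,dx$ is a probability measure $\mathbb P$ on the union of the blocks of generation $N$. Under $\mathbb P$ the variables $Y_k$ are independent and identically distributed. Their mean is
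\[
 \mu=\sum_{\ell=1}^L\theta_\ell2^{q\ell}=\frac{\rho L}8\ge L.
\]
Since $Y_k\le2^{qL}\le N$, each has variance at most $N\mu$. By Chebyshev's inequality,
\[
 \mathbb P\Big(\sum_{k=1}^NY_k<\frac{N\mu}2\Big)\le\frac{4N^2\mu}{N^2\mu^2}\le\frac4L\le\frac12.
\]
By \eqref{eq:sumY}, we conclude that $\sum_F(M'f_F)^q\ge NL/(2\cdot3^q)$ on a set of $w$-measure at least one.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AJ} K.~F. Andersen and R.~T. John, \emph{Weighted inequalities for vector-valued maximal functions and singular integrals}, Studia Math. \textbf{69} (1980/81), 19--31.
\bibitem{CLPR} M.~E. Cejas, K.~Li, C.~P\'erez and I.~P. Rivera-R\'ios, \emph{Vector-valued operators, optimal weighted estimates and the $C_p$ condition}, Sci. China Math. \textbf{63} (2020), 1339--1368. Theorem numbers refer to arXiv:1712.05781.
\bibitem{CL} X.~Cen and P.~Lu, \emph{Sharp Fefferman--Stein inequalities for matrix reducing maximal operators}, arXiv:2611.39537.
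\bibitem{CMP} D.~Cruz-Uribe, J.~M. Martell and C.~P\'erez, \emph{Sharp weighted estimates for classical operators}, Adv. Math. \textbf{229} (2012), 408--441.
\bibitem{DLR} C.~Domingo-Salazar, M.~Lacey and G.~Rey, \emph{Borderline weak-type estimates for singular integrals and square functions}, Bull. Lond. Math. Soc. \textbf{48} (2016), 63--73.
\bibitem{FS} C.~Fefferman and E.~M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.
\bibitem{Ha} T.~S. H\"anninen, \emph{Two weight inequality for vector-valued positive dyadic operators by parallel stopping cubes}, arXiv:1404.6933.
\bibitem{HL} T.~S. H\"anninen and E.~Lorist, \emph{Sparse domination for the lattice Hardy--Littlewood maximal operator}, Proc. Amer. Math. Soc. \textbf{147} (2019), 271--284.
\bibitem{Hy} T.~Hyt\"onen, \emph{The $A_2$ theorem: remarks and complements}, Contemp. Math. \textbf{612} (2014), 91--106.
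\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach spaces, Vol.~I}, Springer, 2016.
\bibitem{HP} T.~Hyt\"onen and C.~P\'erez, \emph{Sharp weighted bounds involving $A_\infty$}, Anal. PDE \textbf{6} (2013), 777--818.
\bibitem{LSSU} M.~T. Lacey, E.~T. Sawyer, C.-Y. Shen and I.~Uriarte-Tuero, \emph{Two-weight inequality for the Hilbert transform: a real variable characterization, I}, Duke Math. J. \textbf{163} (2014), 2795--2820.
\bibitem{LS} M.~T. Lacey and J.~Scurry, \emph{Weighted weak type estimates for square functions}, arXiv:1211.4219.
\bibitem{LT} J.~Lai and S.~Treil, \emph{Two weight $L^p$ estimates for paraproducts in non-homogeneous settings}, arXiv:1507.05570.
\bibitem{Mu} B.~Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.
\bibitem{Os} A.~Os\k{e}kowski, \emph{On the weighted weak-type constant for the dyadic square function}, arXiv:2609.14430.
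\bibitem{Pe} C.~P\'erez, \emph{Sharp weighted inequalities for the vector-valued maximal function}, Trans. Amer. Math. Soc. \textbf{352} (2000), 3265--3288.
\bibitem{Pi} G.~Pisier, \emph{Factorization of operators through $L_{p\infty}$ or $L_{p1}$ and non-commutative generalizations}, Math. Ann. \textbf{276} (1986), 105--136.
\bibitem{Ra} Y.~Rakotondratsimba, \emph{Characterization of a two-weighted vector-valued inequality for fractional maximal operators}, Georgian Math. J. \textbf{5} (1998), 583--600.
\bibitem{RT} M.~C. Reguera and C.~Thiele, \emph{The Hilbert transform does not map $L^1(Mw)$ to $L^{1,\infty}(w)$}, Math. Res. Lett. \textbf{19} (2012), 1--7.
\bibitem{S82} E.~T. Sawyer, \emph{A characterization of a two-weight norm inequality for maximal operators}, Studia Math. \textbf{75} (1982), 1--11.
\bibitem{S84} E.~T. Sawyer, \emph{A two weight weak type inequality for fractional integrals}, Trans. Amer. Math. Soc. \textbf{281} (1984), 339--345.
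\bibitem{Sc} J.~Scurry, \emph{A characterization of two-weight inequalities for a vector-valued operator}, arXiv:1007.3089.
\bibitem{STW} E.~M. Stein, M.~H. Taibleson and G.~Weiss, \emph{Weak type estimates for maximal operators on certain $H^p$ classes}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{1} (1981), 81--97.
\end{thebibliography}
\end{document}
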